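\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
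\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Trace Formulas for Damped Strings]{The Range of Validity of the Trace Formulas for Damped Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the trace formulas of Gesztesy and Holden for the damped string to arbitrary mass and damping measures for which the spectrum is discrete and the first trace converges. All formulas but the first always hold. The first can fail, even for polynomial coefficients, but only for countably many values of a coupling constant in front of the damping, and any countable set of nonzero values can be among the exceptions. We give a local condition with an optimal constant which excludes such failure. We also show that the Riesz basis property without parentheses, expected by Gesztesy and Holden, fails for every modulus of continuity weaker than the Lipschitz one.
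\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This paper concerns the damped string equation
\begin{equation}
\rho(x)^2 u_{tt}(x,t) - u_{xx}(x,t) + \alpha(x) u_t(x,t) = 0, \quad (x,t)\in (0,1) \times [0,\infty), \label{1.1}
\end{equation}
with Dirichlet, mixed, or quasi-periodic boundary conditions (see Section \ref{s3}). We denote by $\lambda_j$ its eigenfrequencies, that is, the numbers $\lambda$ admitting a nonzero solution $e^{-i\lambda t}u(x)$, repeated according to algebraic multiplicity. Under the assumptions
\begin{equation}
\rho>0, \quad \rho, \rho^{-1}, \alpha \in L^{\infty}([0,1];dx), \quad \alpha \text{ real-valued}, \label{1.2}
\end{equation}
Gesztesy and Holden \cite[Theorem 5.11]{GH11} proved the trace formulas
\begin{equation}
\sum_j \Im\big(\lambda_j^{-k}\big) = t_{k-1}, \quad k\in\bbN. \label{1.3}
\end{equation}
Here $t_{k-1}$ is the trace of a polynomial in the coefficients and the static Green's operator, and it vanishes for even $k$. The first formula reads
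\begin{equation}
\sum_j \Im\big(\lambda_j^{-1}\big) = \int_0^1 dx\, G(x)\alpha(x), \label{1.4}
\end{equation}
with $G$ the diagonal of the static Green's function. In the Dirichlet case $G(x)=x(1-x)$.

These identities make sense far beyond \eqref{1.2}. One may replace $\rho^2dx$ and $\alpha\, dx$ by measures $\mu\geq0$ and $\nu$, asking only that the undamped string have discrete spectrum and that $\int G\,d|\nu|<\infty$. Our aim is to find out to what extent \eqref{1.3} survives in this class.

We briefly recall what is known. For $\rho=1$ and bounded $\alpha$, Bao, Xu, and Zhai \cite{BXZ21} evaluated the full sums $\sum_j\lambda_j^{-k}$, $k\geq2$. For $\alpha\geq0$, formula \eqref{1.4} is equivalent to completeness of the root vectors by a theorem of Liv\v{s}ic, which Krein and Langer \cite{KL78} applied to abstract damped oscillations. Two singular dampings of the string with $\rho=1$ have been analyzed by explicit computation. For the point damper $\nu=g\delta_{x_0}$ of \cite{BRT82}, completeness holds precisely if $g\neq\pm2$; this is due to Cox and Henrot \cite{CH08} for rational $x_0$ and positive $g\neq 2$, and to Ku\v{c}era \cite{Ku25} in general. For $\alpha(x)=g/x$, $g\in2\bbN$, the spectrum is finite, see Castro and Cox \cite{CC01} and Freitas, Hefti, and Siegl \cite{FHS20}. In both models one sees anomalies at a discrete set of coupling constants $g$.

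Our principal result, Theorem \ref{t4.1}, shows that exceptional couplings are rare for every string. Given any $\mu$ and $\nu$ as above, consider the damping $g\nu$, $g\in\bbR$. Then \eqref{1.3} holds for all $k\geq2$ and all $g$, and
\begin{equation}
\sum_j \Im\big(\lambda_j(g)^{-1}\big) = g\int G\,d\nu \quad\text{for all but countably many } g\in\bbR. \label{1.5}
\end{equation}
This is optimal: any countable subset of $\bbR\backslash\{0\}$ can consist of exceptional values, even for bounded $\rho>0$ and constant damping. Nor does smoothness prevent exceptions. For $\rho(x)^2=(x-1/2)^2$, $\alpha=1$, and Dirichlet conditions, the two sides of \eqref{1.4} equal $1/24$ and $1/6$.

For an individual string, Theorem \ref{t4.3} shows that \eqref{1.4} holds, and that the root vectors are complete, if $\mu$ has full support and
\begin{equation}
\limsup_{|I|\to0}\, |\nu|(I)\big(|I|/\mu(I)\big)^{1/2} < 2, \label{1.6}
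\end{equation}
where $I$ runs over intervals, and $2$ is replaced by $1$ for intervals containing an endpoint that is not fixed. The constant $2$ cannot be improved. It follows that
\begin{equation}
\text{\eqref{1.4} holds whenever $\rho\in L^2$, $\rho^{-1}\in L^r$, $\alpha\in L^p$} \iff p^{-1}+r^{-1}\leq1. \label{1.7}
\end{equation}
The case treated in \cite{GH11} has $p=r=\infty$. For $\rho=1$ and Dirichlet conditions we also determine all finite measures $\nu\geq0$ for which \eqref{1.4} fails (Theorem \ref{t4.5}).

Under \eqref{1.2} the root vectors form a Riesz basis with parentheses \cite[Theorem 5.14]{GH11}. In \cite[Remark 5.15]{GH11} the authors express the expectation that the parentheses can be dropped, except for periodic and antiperiodic conditions. Theorem \ref{t5.1} disproves this for each of their boundary conditions, with coefficients that may be taken H\"older continuous of every order less than one.

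Section \ref{s2} treats abstract damped wave equations and contains the proof of countability, which uses no special property of strings. Section \ref{s3} introduces strings with measure coefficients and proves two local estimates. The trace formulas are the subject of Section \ref{s4}, and the basis property that of Section \ref{s5}. Appendix \ref{sA} lists the facts we need on functions of bounded type.

We close with some notation. Hilbert spaces are complex and separable, and scalar products are linear in the second factor. The compact operators and the Schatten--von Neumann ideals are denoted by $\cB_\infty$ and $\cB_p$, the trace norm by $\|\cdot\|_1$, the singular values by $s_j(\cdot)$, and the spectrum by $\sigma(\cdot)$. For $C=C^*$ we put $C_+=(|C|+C)/2$. The open upper half-plane is $\bbC_+$, and $\mt(f)$ is the mean type of a function $f$ of bounded type in $\bbC_+$. Finite sets count as countable.

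\section{Abstract Wave Equations with Trace Class Damping} \label{s2}

Throughout this section we make the following assumptions.

\begin{hypothesis} \label{h2.1}
Let $\cV$ and $\cH$ be Hilbert spaces. Suppose that $N\in\cB_\infty(\cV,\cH)$ has dense range and that $C=C^*\in\cB_1(\cV)$.
\end{hypothesis}

Put $M=N^*N$. With the equation $Mu_{tt}+Cu_t+u=0$ in $\cV$ we associate the pencil $L(\cdot)$ and the compact operator $K$ in $\cV\oplus\cH$,
\begin{equation}
L(z)=I-izC-z^2M, \qquad K=\begin{pmatrix} iC & iN^* \\ -iN & 0\end{pmatrix}. \label{2.1}
\end{equation}
The operators $L(z)$ and $I-zK$ are invertible for the same $z$, and then
\begin{equation}
(I-zK)^{-1}=\begin{pmatrix} L(z)^{-1} & izL(z)^{-1}N^* \\ -izNL(z)^{-1} & I+z^2NL(z)^{-1}N^*\end{pmatrix}. \label{2.2}
\end{equation}
The eigenfrequencies $\lambda_j$ are the reciprocals of the nonzero eigenvalues of $K$, counted with algebraic multiplicity. Since $\Im(K)=C\oplus0$ is trace class, we can define
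\begin{equation}
t_{k-1}=\tr\big(\Im\big(K^k\big)\big), \quad k\in\bbN. \label{2.3}
\end{equation}
Thus $t_0=\tr(C)$ and $t_2=3\tr(CM)-\tr(C^3)$. As $K$ is unitarily equivalent to $-K^*$ by means of $I\oplus(-I)$, one has $t_{k-1}=0$ for even $k$.

Next, we introduce
\begin{equation}
R(z)=(I-z^2M)^{-1}, \qquad \Delta_C(z)=\det(I-izCR(z)). \label{2.4}
\end{equation}
By \eqref{2.2} with $C=0$, $\Delta_C$ is the perturbation determinant of $K$ with respect to $\Re(K)$. It is meromorphic in $\bbC$, analytic off $\bbR$, and $\ol{\Delta_C(\ol z)}=\Delta_{-C}(z)$. On the imaginary axis,
\begin{equation}
\Delta_{\pm C}(i\kappa)=\det(I\pm B_C(\kappa)), \quad B_C(\kappa)=\kappa R(i\kappa)^{1/2}CR(i\kappa)^{1/2}, \quad \kappa>0. \label{2.5}
\end{equation}
The operator $B_C(\kappa)$ is self-adjoint and $s_j(B_C(\kappa))\leq\kappa s_j(C)$. Hence, by dominated convergence,
\begin{equation}
\sum_j\ln\big(1+s_j(B_C(\kappa))\big)=o(\kappa), \quad \kappa\to\infty. \label{2.6}
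\end{equation}

Let $P_+$ be the spectral projection of $C$ for $(0,\infty)$, and set $P_-=I-P_+$, $J=P_+-P_-$. For $z\in\bbC_+$ we write
\begin{equation}
F(z)=-iz|C|^{1/2}R(z)|C|^{1/2}, \qquad X(z)=(I-JF(z))^{-1}, \label{2.7}
\end{equation}
the latter where it exists. Then $\Delta_{-C}=\det(I-JF)$ and $\Delta_{|C|}=\det(I+F)$.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. Then $\Delta_{-C}$ is of bounded type in $\bbC_+$, and the number $\tau(C)=-\mt(\Delta_{-C})$ satisfies
\begin{equation}
0\leq\tau(C)\leq2\tr(C_+). \label{2.8}
\end{equation}
Moreover, $d=\Delta_{-C}/\Delta_{|C|}$ and $dX$ are analytic in $\bbC_+$, $\mt(d)=-\tau(C)$, and
\begin{equation}
|d(z)|\leq e^{-\tau(C)\Im(z)}, \quad \|d(z)X(z)\|\leq3, \quad z\in\bbC_+. \label{2.9}
\end{equation}
\end{lemma}
\begin{proof}
Since $-izR(z)=(iz^{-1}I-izM)^{-1}$, one has $\Re(F(z))\geq0$ in $\bbC_+$. Therefore $|\Delta_{|C|}|\geq1$, and $(I+F)^{-1}$ and $\Theta=(I-F)(I+F)^{-1}$ are contractions. In particular, $\Delta_{|C|}$ is of bounded type, and its mean type is zero by \eqref{2.6}. With respect to $\cV=\ran(P_+)\oplus\ran(P_-)$,
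\[
Y:=(I-JF)(I+F)^{-1}=P_+\Theta+P_-=\begin{pmatrix}\Theta_{++}&\Theta_{+-}\\0&I\end{pmatrix},
\]
so that $d=\det(Y)=\det(\Theta_{++})$. Now $|d|^2$ is the product of the eigenvalues of $\Theta_{++}^*\Theta_{++}$, all of which lie in $[0,1]$. Hence $|d|\leq1$, and $|d|\,\|\Theta_{++}^{-1}\|\leq1$ wherever $d\neq0$. This gives $\|dY^{-1}\|\leq3$ and then $\|dX\|\leq3$, as $X=(I+F)^{-1}Y^{-1}$. Since
\begin{equation}
d(i\kappa)=1-2\kappa\tr(C_+)+O(\kappa^2), \quad \kappa\downarrow0, \label{2.10}
\end{equation}
the zeros of $d$ are isolated, and they are removable singularities of $dX$. Consequently, $\Delta_{-C}=d\Delta_{|C|}$ is of bounded type and $\tau(C)=-\mt(d)\geq0$. The first inequality in \eqref{2.9} follows from Theorem \ref{tA.1}\,$(ii)$. Comparing it with \eqref{2.10} yields \eqref{2.8}.
\end{proof}

The numbers $\tau(\pm C)$ are the only obstruction to the trace formulas. The factorization argument showing this is classical in the theory of perturbation determinants, cf.\ \cite[Ch.\ IV]{GK69}, \cite{MN13}.

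\begin{theorem} \label{t2.3}
Assume Hypothesis \ref{h2.1}. Then, with absolute convergence,
\begin{align}
\sum_j\Im\big(\lambda_j^{-1}\big)&=\tr(C)-\tfrac12[\tau(C)-\tau(-C)], \label{2.11}\\
\sum_j\Im\big(\lambda_j^{-k}\big)&=t_{k-1}, \quad k\geq2. \label{2.12}
\end{align}
\end{theorem}
\begin{proof}
By Schur's lemma \cite[Lemma 5.7]{GH11}, the $\lambda_j^{-1}$ are the diagonal entries of $K$ in an orthonormal system, so $\sum_j|\Im(\lambda_j^{-1})|\leq\|C\|_1$. Consider
\[
S(z)=\Delta_C(z)/\Delta_{-C}(z)=\det\big((I-zK)(I-zK^*)^{-1}\big).
\]
By \cite[Sect.\ IV.3]{GK69}, the order of $S$ at $\lambda\neq0$ is the multiplicity of $\lambda$ minus that of $\ol\lambda$ in the sequence $\{\lambda_j\}$, and for small $|z|$,
\begin{equation}
S'(z)/S(z)=-\sum_{k\in\bbN}z^{k-1}\tr\big(K^k-(K^*)^k\big)=-2i\sum_{k\in\bbN}t_{k-1}z^{k-1}. \label{2.13}
\end{equation}
Lemma \ref{l2.2}, applied to $\pm C$, shows that $S$ is of bounded type with $\mt(S)=\tau(C)-\tau(-C)$. Also $S(z)\ol{S(\ol z)}=1$ and $S(0)=1$. Theorem \ref{tA.1}\,$(iii)$ then gives
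\[
S(z)=e^{-i\mt(S)z}\prod_j\frac{1-z/\lambda_j}{1-z/\ol{\lambda_j}},
\]
since real eigenfrequencies and conjugate pairs contribute the factor $1$. Thus,
\[
S'(z)/S(z)=-i\mt(S)-2i\sum_{k\in\bbN}z^{k-1}\sum_j\Im\big(\lambda_j^{-k}\big)
\]
for small $|z|$. The double series converges absolutely because $|\Im(\lambda_j^{-k})|\leq k\|K\|^{k-1}|\Im(\lambda_j^{-1})|$. It remains to compare coefficients with \eqref{2.13}.
\end{proof}

If $\tau(C)>0$, the determinant of $I-JF$ is exponentially small. A priori this might be the cumulative effect of a growing number of eigenvalues, none of which is exponentially small. The bound \eqref{2.8} rules this out.

\begin{lemma} \label{l2.4}
Assume Hypothesis \ref{h2.1} and $\tau(C)>0$. Then there are unit vectors $v,w\in\cV$ such that $\mt((w,X(\cdot)v))>0$.
\end{lemma}
\begin{proof}
Choose a finite-rank spectral projection $P$ of $C$ such that $C'=(I-P)C$ satisfies $2\|C'\|_1<\tau(C)$. Then $\tau(C')<\tau(C)$ by \eqref{2.8}. Using $\Delta_{-C'}=\det(I-(I-P)JF)$ and $JFX=X-I$, one finds
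\[
\Delta_{-C'}/\Delta_{-C}=\det(I+PJFX)=\det(I+P(X-I))={\det}_{\ran(P)}\big(PX|_{\ran(P)}\big).
\]
The left-hand side has mean type $\tau(C)-\tau(C')>0$. The right-hand side is a finite sum of products of matrix entries of $X$, which are of bounded type by \eqref{2.9}. By \eqref{A.2}, one of these entries has positive mean type.
\end{proof}

A first consequence is an exact criterion in terms of the self-adjoint operators $B_C(\kappa)$.

\begin{theorem} \label{t2.5}
Assume Hypothesis \ref{h2.1} and put $\ell(\kappa)=\dist(1,\sigma(B_C(\kappa)))$. Then $\tau(C)>0$ if and only if, for some $\varepsilon>0$, the set $\{\kappa>1\,|\,\ell(\kappa)\leq e^{-\varepsilon\kappa}\}$ has infinite logarithmic measure.
\end{theorem}
\begin{proof}
By \eqref{2.5} and \eqref{2.6}, $|\Delta_{-C}(i\kappa)|\leq\ell(\kappa)e^{o(\kappa)}$. Hence the condition implies $\tau(C)\geq\varepsilon$ by \eqref{A.1}.

Conversely, at $z=i\kappa$ one has $0\leq F\leq\kappa\|C\|I$. The self-adjoint operator $F^{1/2}JF^{1/2}$ has the same nonzero spectrum as $B_C(\kappa)$, and
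\[
X=I+JF^{1/2}\big(I-F^{1/2}JF^{1/2}\big)^{-1}F^{1/2}.
\]
Therefore $\|X(i\kappa)\|\leq1+\kappa\|C\|\max\{1,\ell(\kappa)^{-1}\}$. If $\tau(C)>0$, then Lemma \ref{l2.4} and \eqref{A.1} show that, for some $\varepsilon>0$, $\|X(i\kappa)\|\geq e^{2\varepsilon\kappa}$ outside a set of finite logarithmic measure. The condition follows.
\end{proof}

We come to the main result of this section. Its proof imitates the fact that a self-adjoint operator in a separable space has only countably many eigenvalues.

\begin{theorem} \label{t2.6}
Assume Hypothesis \ref{h2.1}. Then $\{g\in\bbR\,|\,\tau(gC)>0\}$ is countable.
\end{theorem}
\begin{proof}
Since $C$ may be replaced by $-C$, it suffices to consider $E=\{g>0\,|\,\tau(gC)>0\}$. Passing from $C$ to $gC$, $g>0$, preserves $J$ and replaces $F$ by $gF$.

{\it Step 1: Approximate eigenvectors.} Let $g\in E$, and let $d$, $X$, $v$, $w$ be the objects in Lemmas \ref{l2.2} and \ref{l2.4} for $gC$. Put
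\[
\psi=dXv/3, \qquad \gamma=-\limsup_{\kappa\to\infty}\kappa^{-1}\ln\|\psi(i\kappa)\|.
\]
Then $\|\psi\|\leq1$ and $0\leq\gamma\leq-\mt((w,\psi))<\tau(gC)$. Theorem \ref{tA.1}\,$(ii)$, applied to $(w',\psi)$ for all unit vectors $w'$, gives $\|\psi(z)\|\leq e^{-\gamma\Im(z)}$. We define
\[
\varphi_g(z)=e^{-i\gamma z}\psi(z), \qquad r_g(z)=(J-gF(z))\varphi_g(z)=e^{-i\gamma z}d(z)Jv/3,
\]
and $\varepsilon_g=\tau(gC)-\gamma>0$. Then $\varphi_g$ is analytic in $\bbC_+$ and, by \eqref{2.9},
\begin{equation}
\|\varphi_g(z)\|\leq1, \quad \limsup_{\kappa\to\infty}\kappa^{-1}\ln\|\varphi_g(i\kappa)\|=0, \quad \|r_g(z)\|\leq e^{-\varepsilon_g\Im(z)}. \label{2.14}
\end{equation}

{\it Step 2: Almost orthogonality.} Let $g,h\in E$, $g\neq h$, and $0<\varepsilon\leq\min\{\varepsilon_g,\varepsilon_h\}$. The function $f(z)=(\varphi_g(-\ol z),J\varphi_h(z))$ is analytic in $\bbC_+$ and bounded by $1$. As $F(i\kappa)$ is self-adjoint,
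\[
(g-h)f(i\kappa)=g(\varphi_g(i\kappa),r_h(i\kappa))-h(r_g(i\kappa),\varphi_h(i\kappa))=O(e^{-\varepsilon\kappa}).
\]
Thus $\mt(f)\leq-\varepsilon$, and Theorem \ref{tA.1}\,$(ii)$ yields a bound that is free of $g-h$,
\begin{equation}
|(\varphi_g(i\kappa),J\varphi_h(i\kappa))|\leq e^{-\varepsilon\kappa}, \quad \kappa>0. \label{2.15}
\end{equation}

{\it Step 3: The diagonal terms.} At $z=i\kappa$ one has $F^2\leq\kappa\|C\|F$ and $g\|F\varphi_g\|\geq\|\varphi_g\|-\|r_g\|$. Hence, if $\|\varphi_g\|\geq\|r_g\|$,
\[
(\varphi_g,J\varphi_g)=g(\varphi_g,F\varphi_g)+(\varphi_g,r_g)\geq\frac{(\|\varphi_g\|-\|r_g\|)^2}{g\kappa\|C\|}-\|r_g\|.
\]
Fix a rational $\varepsilon\in(0,\varepsilon_g]$. By \eqref{2.14} there is a $\kappa>0$ such that
\begin{equation}
(\varphi_g(i\kappa),J\varphi_g(i\kappa))>2e^{-\varepsilon\kappa}, \label{2.16}
\end{equation}
and by continuity $\kappa$ can be taken rational.

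{\it Step 4: Separability.} For rational $\varepsilon,\kappa>0$, let $E_{\varepsilon,\kappa}$ consist of all $g\in E$ with $\varepsilon_g\geq\varepsilon$ that satisfy \eqref{2.16}. By Step 3 these sets cover $E$. For distinct $g,h\in E_{\varepsilon,\kappa}$, \eqref{2.15} and \eqref{2.16} imply
\[
\|\varphi_g(i\kappa)-\varphi_h(i\kappa)\|\geq\big|\big(\varphi_g(i\kappa),J[\varphi_g(i\kappa)-\varphi_h(i\kappa)]\big)\big|>e^{-\varepsilon\kappa}.
\]
Since $\cV$ is separable, $E_{\varepsilon,\kappa}$ is countable, and so is $E$.
\end{proof}

\begin{remark} \label{r2.7}
Theorem \ref{t2.6} is reminiscent of Frostman's theorem on inner functions and of its operator version due to Ginzburg \cite{Gi71}, in which singular factors disappear outside a set of parameters of capacity zero. Here the only possible singular factor is an exponential, and the self-adjointness of $F(i\kappa)$ leads to the stronger conclusion.
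\end{remark}

We end this section with a sufficient condition that also gives completeness, for damping of arbitrary sign. The argument is of the familiar Keldysh type.

\begin{theorem} \label{t2.8}
Assume Hypothesis \ref{h2.1} and $\limsup_{\kappa\to\infty}\|B_C(\kappa)\|<1$. Then $\tau(\pm C)=0$. If also $\ker(N)=\{0\}$, the root vectors of $K$ are complete in $\cV\oplus\cH$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{t2.5}. For some $\theta<1$ and all large $\kappa$ one has $L(\pm i\kappa)\geq(1-\theta)(I+\kappa^2M)$. So by \eqref{2.2}, $(I-zK)^{-1}$ is bounded for large purely imaginary $z$. Since $zK(I-zK)^{-1}=(I-zK)^{-1}-I$, a Neumann series extends the bound to large $z$ in a double sector around the imaginary axis.

Let $\cE$ be the closed span of the root vectors for the nonzero eigenvalues of $K$, let $Q$ be the orthogonal projection onto $\cE^\perp$, and put $V=QK|_{\cE^\perp}$. Then $V$ is compact with $\sigma(V)\subseteq\{0\}$ \cite[Lemma I.4.2]{GK69}, and $\Im(V)\in\cB_1$. By Matsaev's theorem \cite[Sect.\ III.6]{GK70}, such an operator belongs to $\cB_p$ for every $p>1$. Consequently, $\|(I-zV)^{-1}\|\leq\exp(c_p(1+|z|^p))$ for every $p>1$ \cite[Sect.\ XI.9]{DS63}.

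The entire function $(I-zV)^{-1}$ coincides with $Q(I-zK)^{-1}|_{\cE^\perp}$ where the latter exists, so it is bounded in the double sector. The two remaining sectors have opening less than $\pi$. The Phragm\'en--Lindel\"of principle and Liouville's theorem therefore give $V=0$. Since $V^*=K^*|_{\cE^\perp}$, we obtain $\cE^\perp\subseteq\ker(K^*)$. This kernel is trivial when $N$ and $N^*$ are injective.
\end{proof}

\section{Strings with Measure Coefficients} \label{s3}

Let $\cV$ be one of the following subspaces of $H^1(0,1)$, normed by $\|u\|_\cV=\|u'\|_{L^2}$. We list each together with $G(x)=\sup\{|u(x)|^2\,|\,\|u\|_\cV\leq1\}$:
\begin{equation}
\begin{array}{ll}
u(0)=u(1)=0, & G(x)=x(1-x),\\[1mm]
u(0)=0, & G(x)=x,\\[1mm]
u(1)=0, & G(x)=1-x,\\[1mm]
u(1)=\omega u(0),\; \omega\in\bbC\backslash\{0,1\}, \quad & G(x)=[1+(|\omega|^2-1)x]/|1-\omega|^2.
\end{array} \label{3.1}
\end{equation}
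These are the domains of the operators $T_{\min}$, $T_0$, $T_1$, $T_\omega$ in \cite{GH11}, and $G$ is the diagonal of the Green's function in \cite[Lemma 3.4]{GH11}.\footnote{In the formula for $t_{\omega;0}$ in the arXiv version of \cite[Theorem 5.4]{GH11}, the coefficient of $x$ is misprinted with the opposite sign.} We put $\Omega=\{x\in[0,1]\,|\,G(x)>0\}$, the interval without its fixed endpoints.

\begin{hypothesis} \label{h3.1}
Let $\cV$ be as in \eqref{3.1}. \\
$(i)$ Assume that $\mu\geq0$ is a Radon measure on $\Omega$ for which the natural map $N:\cV\to L^2(\Omega;d\mu)$ is compact. \\
$(ii)$ Assume that $\nu$ is a real Radon measure on $\Omega$ with $\int G\,d|\nu|<\infty$.
\end{hypothesis}

Condition $(i)$ says that the undamped string has discrete spectrum. We take $\cH=\ol{\ran(N)}$ and define $C$ by
\begin{equation}
(u,Cv)_\cV=\int\ol u\,v\,d\nu, \quad u,v\in\cV. \label{3.2}
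\end{equation}
Every orthonormal basis $\{e_k\}$ of $\cV$ satisfies $\sum_k|e_k(x)|^2=G(x)$. Treating the positive and negative parts of $\nu$ separately, one sees that $C\in\cB_1(\cV)$ and
\begin{equation}
t_0=\tr(C)=\int G\,d\nu. \label{3.3}
\end{equation}
In the same way, $(i)$ holds whenever $\int G\,d\mu<\infty$. Thus Hypothesis \ref{h2.1} is satisfied, and $L(z)u=0$ is the weak form of $-u''=(z^2\mu+iz\nu)u$ with the boundary conditions. We say that $\mu$ has {\it full support} if it charges every open subinterval of $(0,1)$. In that case $N$ and $K$ are injective.

\begin{remark} \label{r3.2}
Let $d\mu=\rho^2dx$ and $d\nu=\alpha\,dx$ satisfy \eqref{1.2}. In the notation of \cite{GH11}, $N^*=(T^*T)^{-1}$ and $C=(T^*T)^{-1}\alpha\rho^{-2}$, so $K$ is the inverse of the generator $iG_{T,\alpha/\rho^2}$. By \cite[Theorems 2.3, 2.4]{GH11}, the $\lambda_j$ are the nonzero eigenvalues of the Dirac-type operator $D+B$ used there, and \eqref{2.3} gives the coefficients $t_{k-1}$ of \cite[Theorem 5.4]{GH11}.
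\end{remark}

For a compact interval $I\subseteq\Omega$ with $0<|I|<1$, let $n(I)\in\{1,2\}$ be the number of its endpoints that lie in $(0,1)$. If $\mu$ has full support, we define
\begin{equation}
q(\mu,\nu)=\limsup_{|I|\to0}\frac{|\nu|(I)}{n(I)}\bigg(\frac{|I|}{\mu(I)}\bigg)^{1/2}. \label{3.4}
\end{equation}
The next lemma is proved by the level set method for Sobolev inequalities with measures, cf.\ \cite{Ma11}.

\begin{lemma} \label{l3.3}
Assume Hypothesis \ref{h3.1} and let $\mu$ have full support. Then
\begin{equation}
\limsup_{\kappa\to\infty}\|B_C(\kappa)\|\leq q(\mu,\nu). \label{3.5}
\end{equation}
\end{lemma}
\begin{proof}
Let $q>q(\mu,\nu)$, and choose $\eta\in(0,1)$ such that the quotient in \eqref{3.4} is at most $q$ for $|I|\leq\eta$. We claim that
\begin{equation}
\int|u|^2d|\nu|\leq2q\|u'\|_{L^2}\|u\|_{L^2(\mu)} \label{3.6}
\end{equation}
for all $u\in H^1(0,1)$ that vanish on $[0,1]\backslash\Omega$ and are supported in an interval of length $\eta$. Both sides are continuous in the $H^1$-norm on this class: either the class lies in $\cV$, or $\Omega=[0,1]$ and the measures are finite. So we may assume that $u\geq0$ is piecewise linear, with nonzero slopes where it is positive.

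For all but finitely many $t>0$, the set $\{u\geq t\}$ consists of a finite family $\mathcal I_t$ of disjoint nondegenerate compact intervals, whose endpoints in $(0,1)$ are exactly the solutions of $u(x)=t$. For $u(x)>0$, let $I_x$ be the component of $\{u\geq u(x)\}$ containing $x$, and put $f(x)=|\nu|(I_x)/n(I_x)$. Put $f(x)=0$ if $u(x)=0$ or $I_x=\{x\}$. The quotient $|\nu|(I)/n(I)$ increases with $I$, so $f$ is piecewise monotone. Changing variables on each linear piece, one gets
\begin{equation}
\int u^2d|\nu|=\int_0^\infty dt\,2t\sum_{I\in\mathcal I_t}|\nu|(I)=\int_0^\infty dt\,2t\sum_{u(x)=t}f(x)=2\int_0^1dx\,uf|u'|. \label{3.7}
\end{equation}
If $x\in I\in\mathcal I_t$, then $I_x\subseteq I$, and hence $f(x)^2\leq q^2\mu(I)/|I|$. Therefore,
\begin{equation}
\int_0^1dx\,u^2f^2=\int_0^\infty dt\,2t\sum_{I\in\mathcal I_t}\int_Idx\,f^2\leq q^2\int_0^\infty dt\,2t\,\mu(\{u\geq t\})=q^2\int u^2d\mu. \label{3.8}
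\end{equation}
Now \eqref{3.6} follows from \eqref{3.7}, \eqref{3.8}, and the Cauchy--Schwarz inequality.

Choose finitely many smooth real functions $\chi_k$ with $\sum_k\chi_k^2=1$ on $[0,1]$, each supported in an interval of length $\eta$. For $u\in\cV$ we apply \eqref{3.6} to $\chi_ku$ and use $\sum_k|(\chi_ku)'|^2=|u'|^2+\sum_k(\chi_k')^2|u|^2$. This gives
\[
\kappa\int|u|^2d|\nu|\leq q\big(\|u\|_\cV^2+\kappa^2\|Nu\|^2+c\|u\|_{L^2}^2\big)
\]
with $c$ independent of $u$ and $\kappa$. The embedding of $\cV$ in $L^2(0,1)$ is compact and $N$ is injective. Hence for each $\varepsilon>0$ there is a $c_\varepsilon$ with $c\|u\|_{L^2}^2\leq\varepsilon\|u\|_\cV^2+c_\varepsilon\|Nu\|^2$. For large $\kappa$ we obtain $\kappa|(u,Cu)|\leq q(1+\varepsilon)(u,(I+\kappa^2M)u)$, that is, $\|B_C(\kappa)\|\leq q(1+\varepsilon)$.
\end{proof}

In the opposite direction, the factorization familiar from supersymmetric quantum mechanics provides a local mechanism that forces $\tau(C)>0$, whatever the rest of the string may be.

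\begin{lemma} \label{l3.4}
Assume Hypothesis \ref{h3.1}. Let $0<x_-<x_0<x_+<1$, and let $\xi$ be of bounded variation on $[x_-,x_+]$ with $(x-x_0)\xi(x)>0$ for $x\neq x_0$. If
\begin{equation}
d\mu=\xi^2dx, \quad d\nu=d\xi \quad\text{on } (x_-,x_+), \label{3.9}
\end{equation}
then $\tau(C)>0$.
\end{lemma}
\begin{proof}
Put $\Xi(x)=\int_{x_0}^xdx'\,\xi(x')$ and $w=e^{-\kappa\Xi}$, $\kappa\geq1$. Then $w'=-\kappa\xi w$, and hence $-w''+\kappa^2w\mu-\kappa w\nu=0$ on $(x_-,x_+)$ in the sense of distributions. Let $\chi\in C_0^\infty((x_-,x_+))$ be real and equal to $1$ near $x_0$, and put $u=\chi w$. Testing the equation with $\chi\ol v$ gives
\[
(v,L(-i\kappa)u)_\cV=\int_0^1dx\,\chi'\big(\ol{v'}w-\ol vw'\big), \quad v\in\cV.
\]
Since $\Xi\geq\varepsilon$ on $\supp(\chi')$ for some $\varepsilon>0$, it follows that $\|L(-i\kappa)u\|_\cV=O(\kappa e^{-\varepsilon\kappa})$. On the other hand, $\|u\|_\cV\geq G(x_0)^{-1/2}$ because $u(x_0)=1$. The vector $\widetilde u=R(i\kappa)^{-1/2}u$ satisfies
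\[
\|\widetilde u\|_\cV\geq\|u\|_\cV, \qquad (I-B_C(\kappa))\widetilde u=R(i\kappa)^{1/2}L(-i\kappa)u.
\]
Thus $\ell(\kappa)=O(\kappa e^{-\varepsilon\kappa})$, and Theorem \ref{t2.5} applies.
\end{proof}

\section{Trace Formulas for the Damped String Equation} \label{s4}

We can now state our principal result. The symbols $\lambda_j(g)$ and $t_{k-1}(g)$ refer to the string with mass $\mu$ and damping $g\nu$.

\begin{theorem} \label{t4.1}
Assume Hypothesis \ref{h3.1}. \\
$(i)$ For every $g\in\bbR$ one has, with absolute convergence,
\begin{align}
\sum_j\Im\big(\lambda_j(g)^{-1}\big)&=g\int G\,d\nu-\tfrac12[\tau(gC)-\tau(-gC)], \label{4.1}\\
\sum_j\Im\big(\lambda_j(g)^{-k}\big)&=t_{k-1}(g), \quad k\geq2. \label{4.2}
\end{align}
$(ii)$ For all but countably many $g\in\bbR$ one has $\tau(\pm gC)=0$, and hence
\begin{equation}
\sum_j\Im\big(\lambda_j(g)^{-1}\big)=g\int G\,d\nu. \label{4.3}
\end{equation}
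$(iii)$ If $g\nu\geq0$, then \eqref{4.3} holds if and only if $\tau(gC)=0$. If, in addition, $\mu$ has full support, this is also equivalent to completeness of the root vectors. \\
$(iv)$ Item $(ii)$ is optimal. For every countable set $E\subset\bbR\backslash\{0\}$ there is a bounded function $\rho$, positive a.e., such that for $d\mu=\rho^2dx$, $d\nu=dx$, and each boundary condition in \eqref{3.1}, formula \eqref{4.3} fails for all $g\in E$.
\end{theorem}
\begin{proof}
Items $(i)$ and $(ii)$ follow from Theorems \ref{t2.3} and \ref{t2.6} and \eqref{3.3}. If $g\nu\geq0$, then $\tau(-gC)=0$ by \eqref{2.8}, which gives the first claim in $(iii)$. The second is Liv\v{s}ic's theorem \cite[Theorem V.2.1]{GK69}: a compact operator whose imaginary part is nonnegative and trace class has a complete system of root vectors if and only if the imaginary parts of its eigenvalues add up to the trace of its imaginary part.

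For $(iv)$, note that the last term in \eqref{4.1} is odd in $g$. So we may assume $E=\{g_1,g_2,\dots\}\subset(0,\infty)$. Choose disjoint compact intervals $I_n\subset(0,1)$ with centers $x_n$ and $0<g_n|I_n|\leq1$. Let $\rho(x)=g_n|x-x_n|$ on $I_n$, and $\rho=1$ elsewhere. For the damping $g_n\,dx$, condition \eqref{3.9} holds on $I_n$ with $\xi(x)=g_n(x-x_n)$. Hence $\tau(g_nC)>0$ by Lemma \ref{l3.4}, and \eqref{4.3} fails by $(iii)$.
\end{proof}

\begin{remark} \label{r4.2}
Let $\rho(x)=|x-1/2|$ and $\alpha=1$, with Dirichlet conditions. The function $w(x)=e^{izx(1-x)/2}$ solves $-w''=(z^2\rho^2+iz)w$, and $w\int_0^xw^{-2}$ is the solution vanishing at $0$. Thus the $\lambda_j$ are the zeros of
\[
f(z)=\int_0^1dx\,e^{-izx(1-x)}.
\]
The quotient $f(z)/f(-z)$ is of bounded type in $\bbC_+$ and has mean type $1/4$. Apply Theorem \ref{tA.1}\,$(iii)$ to it and differentiate at $z=0$, using $f'(0)=-i/6$. The result is
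\[
\sum_j\Im\big(\lambda_j^{-1}\big)=\frac16-\frac18=\frac1{24}, \quad\text{whereas}\quad \int_0^1dx\,x(1-x)\alpha(x)=\frac16.
\]
\end{remark}

Next we fix $g=1$ and give conditions on the coefficients that exclude any exception.

\begin{theorem} \label{t4.3}
Assume Hypothesis \ref{h3.1}. If $\mu$ has full support and $q(\mu,\nu)<1$, then all trace formulas \eqref{1.3} hold and the root vectors are complete. Both conclusions can fail if $q(\mu,\nu)=1$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{l3.3} with Theorems \ref{t2.8} and \ref{t2.3}. For $d\mu=dx$ and $\nu=2\delta_{x_0}$, $0<x_0<1$, one has $q(\mu,\nu)=1$. In this case Lemma \ref{l3.4} applies with $\xi(x)=\sgn(x-x_0)$, so both conclusions fail by Theorem \ref{t4.1}\,$(iii)$.
\end{proof}

For instance, Theorem \ref{t4.3} covers every finite real measure $\nu$ without atoms, as soon as $d\mu\geq c\,dx$ for some $c>0$. In the scale of Lebesgue spaces it yields the exact range of exponents.

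\begin{theorem} \label{t4.4}
Let $1\leq p\leq\infty$ and $0<r\leq\infty$, and fix a boundary condition in \eqref{3.1}. The trace formulas \eqref{1.3} hold for all real $\alpha\in L^p(0,1)$ and all $\rho\in L^2(0,1)$ with $\rho>0$ a.e.\ and $\rho^{-1}\in L^r(0,1)$ if and only if $p^{-1}+r^{-1}\leq1$. In this range the root vectors are complete.
\end{theorem}
\begin{proof}
If $p^{-1}+r^{-1}\leq1$, then $\rho^{-1}\in L^{p'}$, where $p'$ is the exponent conjugate to $p$. H\"older's inequality and the inequality between power means give
\[
|\nu|(I)\leq|I|^{1/p'}\|\alpha\|_{L^p(I)}, \qquad \big(|I|/\mu(I)\big)^{1/2}\leq|I|^{-1/p'}\|\rho^{-1}\|_{L^{p'}(I)}.
\]
At least one of $p$, $p'$ is finite, so the product tends to zero uniformly as $|I|\to0$. Hence $q(\mu,\nu)=0$ and Theorem \ref{t4.3} applies.

Otherwise, choose $\gamma$ with $1-p^{-1}<\gamma<r^{-1}$, and put
\[
\rho(x)=|x-1/2|^\gamma, \qquad \alpha(x)=\gamma|x-1/2|^{\gamma-1}.
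\]
Then $\rho^{-1}\in L^r$, $0\leq\alpha\in L^p$, and \eqref{3.9} holds with $\xi(x)=\sgn(x-1/2)\rho(x)$. By Lemma \ref{l3.4} and Theorem \ref{t4.1}\,$(iii)$, formula \eqref{1.4} fails.
\end{proof}

For the homogeneous string the criterion of Theorem \ref{t2.5} can be evaluated completely. The following result extends the completeness statements for one nonnegative point damper in \cite{CH08}, \cite{Ku25} to all finite nonnegative measures.

\begin{theorem} \label{t4.5}
Let $d\mu=dx$, impose Dirichlet conditions, and let $\nu\geq0$ be a finite measure on $(0,1)$. Then the first trace formula fails, or equivalently the root vectors are incomplete, if and only if $\supp(\nu)$ has an isolated point $x_0\in(0,1)$ with $\nu(\{x_0\})=2$.
\end{theorem}
\begin{proof}
By Theorem \ref{t4.1}\,$(iii)$ we have to decide whether $\tau(C)>0$. If such a point exists, this holds by Lemma \ref{l3.4}.

Suppose there is none. Let $x_1,\dots,x_m$ be the atoms of mass at least $2$, and let $\gamma_1(\kappa)\geq\gamma_2(\kappa)\geq\dots\geq0$ be the eigenvalues of $B_C(\kappa)$. These are the min-max values of
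\begin{equation}
\kappa\int|u|^2d\nu\Big/\big(\|u'\|_{L^2}^2+\kappa^2\|u\|_{L^2}^2\big), \quad u\in\cV\backslash\{0\}. \label{4.4}
\end{equation}
Removing the $m$ atoms changes $B_C(\kappa)$ by an operator of rank $m$ and leaves a measure $\nu'$ with $q(\mu,\nu')=\frac12\max_x\nu'(\{x\})<1$. So Lemma \ref{l3.3} gives $\limsup_{\kappa\to\infty}\gamma_{m+1}(\kappa)<1$. If $m=0$, we are done by Theorem \ref{t2.5}.

If $m\geq1$, take $u_j(x)=\chi_j(x)e^{-\kappa|x-x_j|}$, where the $\chi_j\in C_0^\infty((0,1))$ have disjoint supports and $\chi_j(x)=1$ for $|x-x_j|\leq r_0$, with some $r_0>0$. Let $0<r<r_0$. By our assumption, $c_r=\min_j\nu([x_j-r,x_j+r])-2$ is positive. For $u=u_j$ the numerator in \eqref{4.4} is at least $\kappa(2+c_re^{-2r\kappa})$, while the denominator equals $\kappa(2+O(e^{-2r_0\kappa}))$. As the supports are disjoint, $\gamma_m(\kappa)\geq1+c_re^{-2r\kappa}/4$ for large $\kappa$. Thus $\ell(\kappa)\geq c_re^{-2r\kappa}/4$ for large $\kappa$. Since $r$ is arbitrarily small, Theorem \ref{t2.5} gives $\tau(C)=0$.
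\end{proof}

\begin{remark} \label{r4.6}
For a general mass distribution, Theorem \ref{t2.5} is an exact criterion, but we do not have a description of the exceptional strings directly in terms of $\mu$ and $\nu$. If $\nu$ changes sign, Theorem \ref{t4.1} makes no claim about completeness; in that case we have proved completeness only under the smallness conditions of Theorems \ref{t2.8} and \ref{t4.3}.
\end{remark}

\section{Failure of the Riesz Basis Property} \label{s5}

In this section we return to coefficients satisfying \eqref{1.2} and to the operator of \cite{GH11},
\begin{equation}
D+B=\begin{pmatrix}-i\alpha/\rho^2&T^*\\T&0\end{pmatrix}, \quad T=\frac i\rho\frac d{dx}, \quad\text{in } L^2([0,1];\rho^2dx)^2. \label{5.1}
\end{equation}
The domain of $T$ may now be any of the spaces in \eqref{3.1}, the periodic space ($\omega=1$), or all of $H^1(0,1)$. This covers every case in \cite{GH11}.

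For a point damper, which lies outside \eqref{1.2}, Ku\v{c}era \cite{Ku25} found parameters for which the root vectors are complete but not a Riesz basis. We show that this also happens for small continuous damping. The construction uses densities that oscillate in resonance with a high frequency, a device employed by Castro and Zuazua \cite{CZ02} to disprove observability.

\begin{theorem} \label{t5.1}
Let $\varpi$ be continuous, increasing, and concave on $[0,1]$, with $\varpi(0)=0$ and $\varpi(h)/h\to\infty$ as $h\downarrow0$. Fix one of the above domains of $T$, and let $\eta>0$. Then there are functions $\rho>0$ and $\alpha$ with modulus of continuity $O(\varpi)$ such that $|\rho-1|<\eta$, $0<\alpha<\eta$, and no sequence of root vectors of $D+B$ is a Schauder basis. In particular, none is a Riesz basis.
\end{theorem}
\begin{proof}
{\it Step 1: Change of variables.} Let $\cX$ be the completion of the real space $C_0^\infty((0,1))$ in the norm $\sup_{y\neq y'}|\phi(y)-\phi(y')|/\varpi(|y-y'|)$. Put $\beta(y)=\eta(1+y)/8$. To $\phi\in\cX$ we assign
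\[
c_\phi=\int_0^1e^{-2\phi}, \quad x(y)=c_\phi^{-1}\int_0^ye^{-2\phi}, \quad \rho(x(y))=c_\phi e^{2\phi(y)}, \quad \alpha(x(y))=2\beta(y)\rho(x(y))^2.
\]
The map $y\mapsto x(y)$ is bi-Lipschitz and $dy=\rho\,dx$. So $\rho$ and $\alpha$ have modulus of continuity $O(\varpi)$, and they obey the required bounds if $\phi$ is small.

The eigenvectors of $D+B$ for an eigenvalue $z\neq0$ are $(-izu,u_y)^\top$, where
\begin{equation}
\big(e^{2\phi}u_y\big)_y+e^{2\phi}(z^2+2i\beta z)u=0. \label{5.2}
\end{equation}
Set $w_\pm=e^\phi(-izu\mp u_y)$ and $w=(w_+,w_-)^\top$. Scalar products of eigenvectors are $c_\phi/2$ times those of the corresponding $w$ in $L^2([0,1];dy)^2$. For smooth $\phi$,
\begin{equation}
w'=\begin{pmatrix}iz-\beta&\phi'-\beta\\\phi'+\beta&-iz+\beta\end{pmatrix}w. \label{5.3}
\end{equation}
We abbreviate $U(c)=\exp\left(\begin{smallmatrix}0&c\\\ol c&0\end{smallmatrix}\right)$, $c\in\bbC$. As $\phi(0)=\phi(1)=0$, the boundary conditions become
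\begin{equation}
w_-(0)=\epsilon_0w_+(0),\;\; w_-(1)=\epsilon_1w_+(1), \qquad\text{or}\qquad w(1)=e^{i\vartheta}U(t)w(0). \label{5.4}
\end{equation}
Here $\epsilon_j=-1$ at a fixed end and $\epsilon_j=1$ at a free end, and in the quasi-periodic case $\omega=e^{t+i\vartheta}$ with $t,\vartheta\in\bbR$. As for any first-order system, the algebraic multiplicity of an eigenvalue is its order as a zero of the characteristic determinant.

{\it Step 2: Reduction to a density statement.} We say that a boundary value problem has property $(P_k)$, $k\in\bbN$, if its characteristic determinant has two distinct simple zeros whose normalized eigenfunctions have a scalar product of modulus greater than $1-1/k$. This property is stable under small perturbations of the fundamental matrix, measured in $L^2$ and at $y=1$, locally uniformly in the spectral parameter. Indeed, simple zeros persist by Hurwitz's theorem. At such a zero the $2\times2$ boundary matrix has rank one, so its kernel varies continuously.

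Let $\cO_k$ be the set of $\phi\in\cX$ for which $(P_k)$ holds with two nonzero eigenvalues. Writing \eqref{5.2} as a system for $(u,e^{2\phi}u_y)$ shows that $\cO_k$ is open. We prove below that it is dense. By Baire's theorem there are then arbitrarily small $\phi\in\bigcap_k\cO_k$.

Suppose that for such a $\phi$ some sequence of root vectors were a Schauder basis. It would contain an eigenvector for each simple eigenvalue, since the associated Riesz projection annihilates all other root vectors. But the coefficient functionals of a normalized Schauder basis are uniformly bounded, so the angles between its elements are bounded away from zero. This contradicts $(P_k)$ for large $k$.

{\it Step 3: A high-frequency limit.} Let $\phi_0,Q\in C_0^\infty((0,1))$, with $\phi_0$ real, and put
\[
\phi_n(y)=\phi_0(y)+(2\pi n)^{-1}\Im\big(Q(y)e^{4\pi iny}\big), \quad n\in\bbN.
\]
The increments of $\phi_n-\phi_0$ over a distance $h$ are $O(\min\{h,1/n\})$. Thus $\|\phi_n-\phi_0\|_\cX=O(1/[n\varpi(1/n)])\to0$. In \eqref{5.3} with $\phi=\phi_n$ we substitute $z=2\pi n+\zeta$ and $w_\pm=e^{\pm2\pi iny}v_\pm$. This preserves \eqref{5.4} and scalar products. The off-diagonal coefficients become $(\phi_n'\mp\beta)e^{\mp4\pi iny}$. They are uniformly bounded, and their primitives converge uniformly to those of $Q$ and $\ol Q$. By the Arzel\`a--Ascoli theorem and uniqueness for the initial value problem, the fundamental matrices converge to that of
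\begin{equation}
v'=\begin{pmatrix}i\zeta-\beta&Q\\\ol Q&-i\zeta+\beta\end{pmatrix}v, \label{5.5}
\end{equation}
uniformly in $y$ and locally uniformly in $\zeta$. Hence $\cO_k$ is dense, provided \eqref{5.5}, \eqref{5.4} has property $(P_k)$ for some $Q$.

{\it Step 4: Point scatterers.} Take $Q=c_1h_1+c_2h_2$ with $c_j\in\bbC$. Here $h_1,h_2\in C_0^\infty((0,1))$ are nonnegative, have integral $1$, and have supports shrinking to $1/2$ and to $1$, respectively. By Gronwall's inequality the fundamental matrix converges, in the sense of Step 2, to that of the problem with $Q=0$ in which $v$ is multiplied by $U(c_1)$ at $y=1/2$ and by $U(c_2)$ at $y=1$. It suffices to establish $(P_k)$ for this model.

Let $b_1=\int_0^{1/2}\beta$ and $b_2=\int_{1/2}^1\beta$, and put $b=b_1-b_2\neq0$, $\Phi=\zeta+i(b_1+b_2)$. The transfer matrix of the model over $[0,1]$ is
\[
U(c_2)E_2U(c_1)E_1, \qquad E_j=\diag\big(e^{i\zeta/2-b_j},e^{-i\zeta/2+b_j}\big).
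\]
We let $c_1$ and $c_2$ depend on a parameter $r>0$ and compute the characteristic equation.

If $\epsilon_0=-\epsilon_1$, take $c_1=r$, $c_2=0$. The equation is $\epsilon_1\cos(\Phi)=\tanh(r)\cosh(b)$.

If $\epsilon_0=\epsilon_1$, take $c_1=-ir$, $c_2=0$. The equation is $\epsilon_1\sin(\Phi)=\tanh(r)\cosh(b)$.

In the quasi-periodic case, choose $\epsilon\in\{\pm1\}$ with $\epsilon\cos(\vartheta)\geq0$, and take $c_1=r$, $c_2=t+\epsilon r$. The unimodular matrix $W=U(\epsilon r)E_2U(r)E_1$ must have the eigenvalue $e^{i\vartheta}$, that is, $\tr(W)=2\cos(\vartheta)$. This reads
\[
-\epsilon\cos(\Phi)=\big[\sinh^2(r)\cosh(b)-\epsilon\cos(\vartheta)\big]/\cosh^2(r).
\]
We also record that $W_{12}=\sinh(r)\cosh(r)(e^b+\epsilon e^{-i\Phi})$ is nonzero for real $\Phi$.

In every case the characteristic determinant is a nonzero multiple of $\cos(\Phi-\Phi_0)-\Gamma(r)$. Here $\Phi_0$ is real, $\Gamma$ is continuous on $[0,\infty)$, $\Gamma(0)\leq0$, and $\Gamma(r)\to\cosh(b)>1$ as $r\to\infty$. Let $r_0>0$ be the smallest solution of $\Gamma(r_0)=1$. For $r$ slightly less than $r_0$ there are two distinct simple zeros $\Phi=\Phi_0\pm\arccos(\Gamma(r))$, and both tend to $\Phi_0$ as $r\uparrow r_0$. The associated eigenfunctions have the initial vector $(1,\epsilon_0)^\top$ in the separated cases and $(W_{12},e^{i\vartheta}-W_{11})^\top$ in the quasi-periodic case. This vector is continuous in $(r,\Phi)$ and nonzero at $(r_0,\Phi_0)$. Both eigenfunctions therefore converge in $L^2$ to the same nonzero limit, and $(P_k)$ holds for $r$ close to $r_0$.
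\end{proof}

\begin{remark} \label{r5.2}
The choice $\varpi(h)=h\ln(e/h)$ gives coefficients that are H\"older continuous of every order less than one. For separated boundary conditions the assumption $\varpi(h)/h\to\infty$ cannot be dropped. Indeed, if $\rho$ is Lipschitz and $\alpha$ is bounded, then \eqref{5.3} is a Dirac system with a bounded potential, whose diagonal part is removed by a bounded diagonal change of variables. Separated conditions are strictly regular for such systems, and then the root vectors contain a Riesz basis by \cite{DM12}. For further positive results we refer to \cite{LM16}, \cite{Rz17}.
\end{remark}

\appendix
\section{Some Facts on Functions of Bounded Type} \label{sA}

Let $\cN$ denote the class of quotients of two bounded analytic functions in $\bbC_+$, neither identically zero. These are the nonzero functions of bounded type. The following statements are consequences of the Nevanlinna factorization \cite[Sects.\ 8--10]{dB68} and the Ahlfors--Heins theorem \cite{AH49}, \cite[Ch.\ 7]{Bo54}. The logarithmic measure of a set $E\subseteq(1,\infty)$ is $\int_Ed\kappa/\kappa$.

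\begin{theorem} \label{tA.1}
Let $f\in\cN$. \\
$(i)$ There is a real number $\mt(f)$, the mean type of $f$, such that
\begin{equation}
\kappa^{-1}\ln|f(i\kappa)|\to\mt(f) \label{A.1}
\end{equation}
as $\kappa\to\infty$ outside a set of finite logarithmic measure. If $f$ is analytic in $\bbC_+$, then $\mt(f)=\limsup_{\kappa\to\infty}\kappa^{-1}\ln|f(i\kappa)|$. \\
$(ii)$ If $|f|\leq1$ in $\bbC_+$, then $\mt(f)\leq0$ and $|f(z)|\leq e^{\mt(f)\Im(z)}$ for $z\in\bbC_+$. \\
$(iii)$ If $f$ extends meromorphically to $\bbC$, $f(z)\ol{f(\ol z)}=1$, and $f(0)=1$, then the zeros $z_j$ of $f$ in $\bbC$ satisfy $\sum_j|\Im(z_j^{-1})|<\infty$, and
\[
f(z)=e^{-i\mt(f)z}\prod_j\frac{1-z/z_j}{1-z/\ol{z_j}}.
\]
\end{theorem}

With the convention $\mt(0)=-\infty$, relation \eqref{A.1} implies
\begin{equation}
\mt(f_1f_2)=\mt(f_1)+\mt(f_2), \qquad \mt(f_1+f_2)\leq\max\{\mt(f_1),\mt(f_2)\}. \label{A.2}
\end{equation}

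\end{document}
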